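\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\begin{document}
\title[Nonlocal Bellman operator without the eigenvector condition]{Symmetry and symmetry breaking for the uniformly elliptic nonlocal Bellman operator without the eigenvector condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Qin proved symmetry and monotonicity of positive solutions to nonlocal Bellman equations when the direction of the moving planes is an eigenvector of every admissible matrix. We show that in $C^{1,1}$ domains exact symmetry and strict monotonicity survive if this condition is violated by at most a negative power of the Lipschitz constant of the nonlinearity. This gives a Gidas--Ni--Nirenberg theorem for the unrestricted Bellman and Monge--Amp\`ere operators with ellipticity ratio close to one. We also show that the condition cannot simply be deleted. In every dimension $n\ge2$, for every order and every ellipticity ratio greater than one, the rotation invariant Bellman equation has a nonradial positive solution in the unit ball for some positive Lipschitz nonlinearity $f(u,\nabla u)$ with the required symmetry. In even dimensions $f$ depends only on $u$ and $|\nabla u|$.
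\end{abstract}
\maketitle
{\small {\bf Keywords:} Nonlocal Bellman operator; Nonlocal Monge--Amp\`ere operator; Maximum principles; Method of moving planes; Symmetry breaking.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $n\ge2$, $0<s<1$ and $0<\theta\le\Theta$. We study solutions $u\in C(\R^n)\cap C^{1,1}_{loc}(\Omega)$ of
\begin{equation}\label{PDE}
-\F_\A u=f(x,u,\nabla u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega .
\end{equation}
Here $\Omega$ is a bounded domain, $\A$ is a nonempty compact set of symmetric matrices with $\theta I\le A\le\Theta I$, and
\[
\F_\A u=\min_{A\in\A}\LL_Au,\quad \LL_Au(x)=P.V.\int_{\R^n}\big(u(x+y)-u(x)\big)k_A(y)\,dy,\quad k_A(y)=|A^{-1}y|^{-n-2s}.
\]
When $\A$ contains all such matrices, we obtain the uniformly elliptic nonlocal Bellman operator $\F_s$, which commutes with all rigid motions. When $\A$ consists of those having $e_1$ as an eigenvector, we obtain the operator $\mathbf{F_s}$ of Dai and Qin \cite{DQ}.

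Throughout, $\A$ is invariant under conjugation by the reflection $x_1\mapsto-x_1$. We define its \emph{tilt} by
\[
\delta=\delta(\A):=\max_{A\in\A}|Ae_1-(Ae_1\cdot e_1)e_1| .
\]
Thus $\delta=0$ for $\mathbf{F_s}$, and $\delta=(\Theta-\theta)/2$ for $\F_s$.

The symmetry theorem of Gidas, Ni and Nirenberg \cite{GNN,BN} holds for second order Pucci operators with any ellipticity constants \cite{DS}. Nonlocal versions are known for the fractional Laplacian \cite{FW,CLL}, for more general linear operators \cite{JW,LX}, and for some nonlinear operators with isotropic kernels \cite{CLG}. For Bellman operators the closest result is \cite[Theorem 3.1]{DQ}. It gives symmetry and monotonicity in $x_1$ for $\mathbf{F_s}$, provided that $\Omega$ is symmetric and convex in the $x_1$-direction and that $f$ is Lipschitz in $u$ and has the appropriate symmetry and monotonicity.

All these nonlocal results use that the kernel decreases when one of two points on the same side of the plane is reflected. For $k_A$ this holds only if $e_1$ is an eigenvector of $A$. Hence they do not apply to $\F_s$ when $\theta<\Theta$, not even in a ball. Quantitative versions of the method \cite{CCPP,SX} perturb the equation in a nonsymmetric way and yield approximate symmetry. In our setting the equation is symmetric, the maximum principle for anti-symmetric functions is lost, and the question is whether exact symmetry holds.

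\subsection{Main results}
In Section 2 we prove two substitutes for the missing maximum principle. The first says that the negative part of an anti-symmetric supersolution is either very small or fairly large. The second is a two-point inequality for even functions, which uses the concavity of $\F_\A$.

In Section 3 we carry out the method of moving planes (Theorem \ref{pos}). For arbitrary $\theta$ and $\Theta$, solutions in $C^{1,1}$ domains are \emph{exactly symmetric} and \emph{strictly monotone} as soon as
\[
\delta(\A)\le c_0L^{-N},
\]
where $L$ is a Lipschitz bound for $f$. In particular, if $f=f(u)$ and $f(0)\ge0$, positive solutions for $\F_s$ in a ball are radial and decreasing when $\Theta/\theta$ is close to $1$ in terms of $L$ (Corollary \ref{ball}). No nondegeneracy of the solution is assumed.

In Section 4 we disprove the statement that one would most like to have, namely \cite[Theorem 3.1]{DQ} with $\F_s$ in place of $\mathbf{F_s}$. It is \emph{false for every $n\ge2$, every $s\in(0,1)$ and every $\theta<\Theta$}, already in the unit ball with a Lipschitz nonlinearity independent of $x$ (Theorem \ref{neg}). For $s>\frac12$ this also shows that the threshold for $\delta$ must depend on $L$.

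\begin{rem}
Theorem \ref{pos} allows more operators than \cite[Theorem 3.1]{DQ}, but it asks more of $\Omega$ and $f$. The nonlinearity in Theorem \ref{neg} depends on the gradient. We do not decide whether, for $f=f(u)$ and large $\Theta/\theta$, all positive solutions in a ball are radial.
\end{rem}

\subsection{A typical example: the nonlocal Monge--Amp\`ere operator}
The operator $\mathrm D_s$ of Caffarelli and Charro \cite{CC} corresponds to $\A=\{A\ge\theta I,\ \det A=1\}$ with $\theta\le 1$. Its tilt is at most $(\theta^{1-n}-\theta)/2$. So Theorem \ref{pos} applies to $\mathrm D_s$ in every direction when $\theta$ is close to $1$.

\smallskip

In Sections 2 and 3 we have $L\ge1$, and $C$ and $1/c$ denote positive quantities bounded by $C_0L^N$. Here $N$ depends on $n,s$, and $C_0$ depends on $n,s,\theta,\Theta$ and on $\Omega$ (or the radius $R$ below). We write $x=(x_1,x')$ and $\gamma=\frac n2+s$. We put $\iota=1$ if $s>\frac12$ and $\iota=0$ otherwise.

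\section{Maximum principles for anti-symmetric and even functions}

For $A\in\A$ write $A^{-2}=(b_{ij})$ and $\mathbf b=(b_{12},\dots,b_{1n})$. Then $|\mathbf b|\le C\delta$. For $\lambda\in\R$ put
\[
\ell(x)=x_1-\lambda,\qquad\Sigma_\lambda=\{\ell>0\},\qquad x^\lambda=(2\lambda-x_1,x').
\]

\subsection{Anti-symmetric functions}
As in \cite{JW,CLL,DQ}, we fold the integral onto the half-space. The folded kernel now changes sign, and we control its negative part with a singular barrier.

\begin{thm}[Gap principle]\label{gap}
Let $|\lambda|\le R$ and let $D\subset\Sigma_\lambda$ be open. Let $w\in C(\R^n)\cap C^{1,1}_{loc}(D)$ be supported in $B_R$, with $w(x^\lambda)=-w(x)$ and $w\ge0$ in $\Sigma_\lambda\setminus D$. Assume that
\[
\F_\A w\le L(|w|+\iota|\nabla w|)\ \text{ in }D,\qquad \int_{B_\rho(x)}|w|\le\Lambda\rho^{n-1+s}\ \text{ for all }x,\rho .
\]
Put $\mu=\sup_{\Sigma_\lambda}\ell^{1-s}w^-$. If $\delta\le c$, then
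\[
\text{either}\quad\mu\le C\delta\Lambda\qquad\text{or}\quad\mu\ge c\int_{\Sigma_\lambda}\ell|w| .
\]
\end{thm}
\begin{proof}
Assume $\mu>0$. The supremum is attained at some $x\in D$. Put $t=\ell(x)$, $\Psi=\operatorname{sgn}(\ell)|\ell|^{s-1}$ and $z=w+\mu\Psi$. Then $z$ is anti-symmetric, $z\ge0$ in $\Sigma_\lambda$, $z(x)=0$ and $\nabla z(x)=0$.

Since $\LL_A\ell_+^s=0$ in $\Sigma_\lambda$, differentiation gives $\LL_A\ell_+^{s-1}=0$ there. Hence $\LL_A\Psi(x)\le-ct^{-1-s}$. For the matrix $A$ attaining $\F_\A w(x)$ we obtain
\begin{equation}\label{up}
\LL_Az(x)\le\mu\, t^{-1-s}\big(-c+Lt^{2s}+\iota Lt^{2s-1}\big).
\end{equation}
Choose $t_0\ge c$ so that the bracket is at most $-c/2$ for $t\le t_0$.

On the other hand, $\LL_Az(x)=\int_{\Sigma_\lambda}zK\,dy$ with $K(y)=k_A(y-x)-k_A(y^\lambda-x)$, and
\begin{equation}\label{fold}
|A^{-1}(y^\lambda-x)|^2-|A^{-1}(y-x)|^2=4\ell(y)\big(b_{11}t-\mathbf b\cdot(y'-x')\big).
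\end{equation}
So $K(y)\ge0$ unless $|y-x|\ge ct/\delta$, and always $K(y)\ge-C|y-x|^{-n-2s}$. Also $\int_{B_\rho(x)}|\Psi|\le C\rho^{n-1+s}$. Summing over dyadic annuli gives
\begin{equation}\label{err}
\int_{\Sigma_\lambda}|w|K^-\le C\Lambda(\delta/t)^{1+s},\qquad\int_{\Sigma_\lambda}\Psi K^-\le C(\delta/t)^{1+s}.
\end{equation}
If $t\le t_0$, then \eqref{up} and \eqref{err} give $\mu\le C(\Lambda+\mu)\delta^{1+s}$. This is the first alternative.

If $t>t_0$ and $\delta\le c$, then \eqref{fold} gives $K\ge c\ell$ on $\Sigma_\lambda\cap B_R$, where $z\ge|w|-\mu\Psi$. Outside $B_R$ we have $z=\mu\Psi$. Therefore $\LL_Az(x)\ge c\int_{\Sigma_\lambda}\ell|w|-C\mu$, while $\LL_Az(x)\le C\mu$ by \eqref{up}. This is the second alternative.
\end{proof}

\subsection{Even functions}
The next lemma is a version of Anderson's inequality \cite{An} that tolerates a shift of the kernel.

\begin{lem}\label{and}
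Let $g(\xi)=(1+\xi^2)^{-\gamma}$, $t>0$ and $J(y)=\int_{-t}^tg(\xi-y)\,d\xi$. Let $0\le a<b$ and $\alpha=\frac{a+b}{2b}$. There is $\sigma_0>0$, depending only on $\gamma$, such that for $|\sigma|\le\sigma_0$
\[
\mathcal D(\sigma):=J(a+\sigma)-\alpha J(b+\sigma)-(1-\alpha)J(-b+\sigma)\ge\tfrac12\big(J(a)-J(b)\big).
\]
\end{lem}
\begin{proof}
All constants here depend only on $\gamma$. Put $j(y)=-J'(y)=g(t-y)-g(t+y)$ and
\[
m(y)=t(1+|y|)\big(1+\big|t-|y|\big|\big)^{-2\gamma}(1+t+|y|)^{-2}.
\]
Then $j(y)\asymp\frac{y}{1+y}m(y)$ for $y\ge0$, and $m(y+\sigma)\asymp m(y)$ for $|\sigma|\le2$. Moreover $|j'|+|j''|\le Cm$. For $t\le1$ this follows from the mean value theorem. For $t\ge1$ it follows from $|j'|+|j''|\le C(1+|t-|y||)^{-2\gamma-1}$ and $(1+t+|y|)^2\le Ct(1+|y|)(1+|t-|y||)$.

Since $\mathcal D(0)=J(a)-J(b)=\int_a^bj$, it suffices to prove $|\mathcal D'(\sigma)|\le C\int_a^bj$ for $|\sigma|\le1$. We have
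\[
\mathcal D'(\sigma)=\big[j(b+\sigma)-j(a+\sigma)\big]-(1-\alpha)\big[j(b+\sigma)-j(-b+\sigma)\big].
\]
As $a=\alpha b+(1-\alpha)(-b)$, this is an error of linear interpolation. For $b\le1$ it is at most $C(b^2-a^2)m(0)\le C\int_a^bj$ in absolute value. For $b\ge1$ we use $1-\alpha\le\min\{1,b-a\}$ and bound it by $C\int_a^bm+C\min\{1,b-a\}m(b)\le C\int_a^bj$.
\end{proof}

\begin{thm}[Two-point inequality]\label{two}
Let $u\ge0$ be continuous, even in $x_1$ and supported in $B_R$. Suppose that
\[
\mu_0:=\max\{u(b,x')-u(a,x'):0\le a\le b,\ x'\in\R^{n-1}\}
\]
is attained at two points $(a,x'),(b,x')\in B_R$ with $a<b$, near which $u$ is $C^{1,1}$. If $\delta\le c$, then
\[
\F_\A u(b,x')-\F_\A u(a,x')\le-c(b^2-a^2)\|u\|_{L^1}-c\mu_0b^{-2s}.
\]
\end{thm}
\begin{proof}
Let $A$ attain $\F_\A u(a,x')$ and let $\alpha=\frac{a+b}{2b}$. Since $\F_\A u$ is even in $x_1$, the left side is at most
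\begin{equation}\label{three}
\alpha\LL_Au(b,x')+(1-\alpha)\LL_Au(-b,x')-\LL_Au(a,x').
\end{equation}
Fix $\eta\in\R^{n-1}\setminus\{0\}$. We can write $k_A(\xi,\eta)=(q+b_{11}(\xi+\mathbf b\cdot\eta/b_{11})^2)^{-\gamma}$ with $q\asymp|\eta|^2$. Let $\nu_1$ and $\nu_2$ be the images under $\xi\mapsto|\xi|$ of the measures
\[
k_A(\xi-a,\eta)\,d\xi\quad\text{and}\quad\big[\alpha k_A(\xi-b,\eta)+(1-\alpha)k_A(\xi+b,\eta)\big]d\xi .
\]
They have the same mass. After rescaling by $\sqrt{q/b_{11}}$, Lemma \ref{and} applies with $|\sigma|\le C\delta$ and gives
\[
(\nu_1-\nu_2)([0,t])\ge\frac12\int_a^b\big[(q+b_{11}(t-y)^2)^{-\gamma}-(q+b_{11}(t+y)^2)^{-\gamma}\big]dy.
\]
The right side is at least $ct(b^2-a^2)$ when $t\le R$ and $|\eta|\le2R$.

Let $\bar u(t)=\max_{t'\ge t}u(t',x'+\eta)$. This function is nonincreasing, and $0\le\bar u-u(\cdot,x'+\eta)\le\mu_0$. The contribution of the slice $\eta$ to \eqref{three} is therefore
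\begin{align*}
\int u(t,x'+\eta)\,d(\nu_2-\nu_1)-\mu_0\|\nu_1\|&\le-\int\bar u\,d(\nu_1-\nu_2)-\mu_0\|\nu_1\wedge\nu_2\|\\
&\le-c(b^2-a^2)\int_0^\infty\bar u\,dt-\mu_0\|\nu_1\wedge\nu_2\|,
\end{align*}
where we integrated by parts. For $|\eta|\ge b$ we have $\|\nu_1\wedge\nu_2\|\ge c|\eta|^{1-n-2s}$. Integrate over $|\eta|>\epsilon$ and let $\epsilon\to0$.
\end{proof}

\section{The method of moving planes and its applications}

Let $u$ solve \eqref{PDE} and let $M=\max u$. For $x,x+he_1\in\Omega$, $t,\bar t\in[0,M]$ and $p,\bar p\in\R^n$ we assume:
\begin{itemize}
\item[$(f_1)$] $f(x,t,p)$ is even in $x_1$, even in $p_1$, and nonincreasing in $|x_1|$;
\item[$(f_2)$] $|f(x+he_1,\bar t,\bar p)-f(x,t,p)|\le L(M|h|+|\bar t-t|+\iota|\bar p-p|)$;
\item[$(f_3)$] $-Lt\le f(x,t,p)\le LM$.
\end{itemize}

\begin{thm}\label{pos}
Let $\Omega$ be a bounded $C^{1,1}$ domain that is convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. There are $c_0=c_0(n,s,\theta,\Theta,\Omega)>0$ and $N=N(n,s)$ with the following property. If $u$ solves \eqref{PDE}, $f$ satisfies $(f_1)$--$(f_3)$ with $L\ge1$, and $\delta(\A)\le c_0L^{-N}$, then $u$ is even in $x_1$ and strictly decreasing in $x_1$ in $\Omega\cap\{x_1\ge0\}$.
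\end{thm}

\subsection{A priori estimates}
Dividing by $M$, we may assume $M=1$. Put $d=\operatorname{dist}(\cdot,\partial\Omega)$, $\bar\lambda=\max_{\overline\Omega}x_1$, and
\[
w_\lambda(x)=u(x^\lambda)-u(x),\qquad\omega=\|w_0\|_{L^\infty}.
\]
Let $r_\Omega$ be an interior ball radius of $\Omega$.

\begin{lem}\label{apr}
We have
\begin{itemize}
\item[(a)] $u\le Cd^s$, $\|u\|_{L^1}\ge c$ and $\omega\le C\|w_0\|_{L^1}$;
\item[(b)] $u\ge c(r_\Omega^2-|x-z|^2)_+^s$ whenever $B_{r_\Omega}(z)\subset\Omega$;
\item[(c)] $|u(x+he_1)-u(x)|\le C|h|d(x)^{s-1}$ for all $x\notin\partial\Omega$ and all $h$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By \cite[Lemma 3.3]{RS} there are $\epsilon>0$ and a bounded continuous $\varphi$ with the following properties: $0\le\varphi\le C(|x|-1)_+^s$, $\varphi\ge1$ outside $B_{1+\epsilon}$, and $\LL_A\varphi\le-1$ in $B_{1+\epsilon}\setminus\overline{B_1}$ for all $\theta I\le A\le\Theta I$. Since $f\le L$, comparison with a multiple of $\varphi$, rescaled to the exterior balls, gives $u\le Cd^s$.

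At a nonnegative global maximum point $x$ of a function $v$, we may discard the integral over $|y|<\rho$ and get
\[
\LL_Av(x)\le-c\rho^{-2s}v(x)+C\rho^{-n-2s}\|v\|_{L^1}.
\]
For $v=u$, and for $v=w_0$ if $\omega>0$, the equation gives $\max_A\LL_Av(x)\ge-Lv(x)$. Taking $\rho=c$ proves the other two claims.

(b) Let $\psi=(r_\Omega^2-|x-z|^2)^s_+$. In $B_{r_\Omega}(z)$, $\LL_A\psi$ is a negative constant (see (P1) in Section 4). Suppose that $u-\kappa\psi$ has a negative minimum at $x$. Then $\LL_A(u-\kappa\psi)(x)\ge c\int_\Omega(u-\kappa\psi)$, so $\F_\A u(x)\ge c-C\kappa$. But $\F_\A u(x)\le Lu(x)\le C\kappa$. This is impossible for small $\kappa=c$.

(c) We move the difference onto the far part of the kernel, as in \cite{CS}. Let $v=u(\cdot+he_1)-u$. Let $\bar d\asymp d$ be a regularized distance, with $|\nabla\bar d|+d|D^2\bar d|\le C$, and let $x$ maximize $\bar d^{1-s}|v|$. If $d(x)\le4|h|$, then (a) gives the claim.

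Otherwise we may assume $x\in\Omega$ and, changing the sign of $v$ if necessary, $v(x)>0$. Put $d_0=d(x)$ and $r=\kappa d_0$ with $\kappa\le\frac14$. By maximality, $|\nabla v(x)|\le Cv(x)/d_0$, and
\[
v(x+y)+v(x-y)-2v(x)\le Cv(x)|y|^2/d_0^2\qquad\text{for }|y|\le2r.
\]
Split $k_A$ with a smooth radial cutoff at scale $r$. In the far part, sum by parts and use $u(x+y)\le C(d_0+|y|)^s$. This gives
\[
\LL_Av(x)\le(C\kappa^2-c)r^{-2s}v(x)+C|h|d_0^sr^{-1-2s}.
\]
By $(f_2)$, $\max_A\LL_Av(x)\ge-L(|h|+v(x)+C\iota v(x)/d_0)\ge-L|h|-C\kappa^{2s}r^{-2s}v(x)$. For small $\kappa=c$ we obtain $v(x)\le C|h|d_0^{s-1}$.
\end{proof}

\begin{lem}\label{size}
For $0\le\lambda\le\bar\lambda$ and all $x,\rho$,
\[
\int_{B_\rho(x)}|w_\lambda|\le C(\omega+\lambda)\rho^{n-1+s},\qquad\int_{\Sigma_\lambda}\ell|w_\lambda|\ge c(\omega+\lambda).
\]
\end{lem}
\begin{proof}
Write $w_\lambda=w_0(\cdot-2\lambda e_1)+v$ with $v=u(\cdot-2\lambda e_1)-u$. Lemma \ref{apr}(c) and $\int_{B_\rho(x)}d^{s-1}\le C\rho^{n-1+s}$ give the first estimate. They also give $\|v\|_{L^1}\le C\lambda$, so that $\omega\le C(\|w_\lambda\|_{L^1}+\lambda)$ by Lemma \ref{apr}(a).

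Let $B_{r_\Omega}(z)\subset\Omega$ touch $\{x_1=\bar\lambda\}$. For small $\tau$ put $Z=\{|x_1-\bar\lambda|<\tau,\ |x'-z'|<\tau\}$. If $2\lambda\le\tau$, then Lemma \ref{apr}(b) gives
\[
\int_Zv=\int_{|x'-z'|<\tau}\int_{\bar\lambda-\tau-2\lambda}^{\bar\lambda-\tau}u\ \ge c\lambda\tau^{n-1+s}.
\]
Thus $\|w_\lambda\|_{L^1}\ge c\lambda\tau^{n-1+s}-C\tau^n(\|w_\lambda\|_{L^1}+\lambda)$. Fixing $\tau=c$ small, we get $\|w_\lambda\|_{L^1}\ge c\lambda$. If $2\lambda>\tau$, then $\|w_\lambda\|_{L^1}\ge\int_{\{x_1<\tau-\bar\lambda\}}u\ge c$. In both cases $\|w_\lambda\|_{L^1}\ge c(\omega+\lambda)$.

By the first estimate, the slab $\{|\ell|<\rho\}$ contributes at most $C(\omega+\lambda)\rho^s$ to this norm. Taking $\rho=c$ proves the second estimate.
\end{proof}

\subsection{Symmetry and monotonicity}
\begin{proof}[Proof of Theorem \ref{pos}]
\emph{Step 1. Moving the plane.} Let $0\le\lambda\le\bar\lambda$. Then $w_\lambda\ge0$ in $\Sigma_\lambda\setminus\Omega$. In $\Sigma_\lambda\cap\Omega$, superadditivity, $(f_1)$ and $(f_2)$ give
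\[
\F_\A w_\lambda(x)\le\F_\A u(x^\lambda)-\F_\A u(x)\le L(|w_\lambda|+\iota|\nabla w_\lambda|)(x).
\]
Put $\mu(\lambda)=\sup_{\Sigma_\lambda}\ell^{1-s}w_\lambda^-$. By Theorem \ref{gap} and Lemma \ref{size}, for $\lambda>0$ the ratio $\mu(\lambda)/(\omega+\lambda)$ never lies in $(C\delta,c)$. This interval is nonempty if $\delta\le c_0L^{-N}$. The ratio is continuous and vanishes at $\bar\lambda$. Hence
\begin{equation}\label{almost}
w_\lambda\ge-C\delta(\omega+\lambda)\ell^{s-1}\quad\text{in }\Sigma_\lambda,\qquad0\le\lambda\le\bar\lambda .
\end{equation}

\emph{Step 2. Symmetry.} The function $u(-x_1,x')$ solves the same problem. Applying \eqref{almost} with $\lambda=0$ to both solutions gives $|w_0|\le C\delta\omega|x_1|^{s-1}$. So $\omega\le C\|w_0\|_{L^1}\le C\delta\omega$, and therefore $\omega=0$.

\emph{Step 3. Monotonicity.} Suppose that strict monotonicity fails. Then the maximum $\mu_0\ge0$ in Theorem \ref{two} is attained at two points $(a,x'),(b,x')\in\Omega$ with $a<b$. At both points $\partial_1u=0$ (use evenness if $a=0$), and the other partial derivatives agree. So $\F_\A u(b,x')-\F_\A u(a,x')\ge-L\mu_0$ by $(f_1)$ and $(f_2)$. Theorem \ref{two} yields
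\[
c(b^2-a^2)+c\mu_0b^{-2s}\le L\mu_0 .
\]
Hence $\mu_0>0$, $b\ge c$ and $b-a\le C\mu_0$. Now take $\lambda=(b-a)/2$. Then $w_\lambda(b,x')=-\mu_0$ and $\ell(b,x')\ge c$. Since $\omega=0$, \eqref{almost} gives $\mu_0\le C\delta(b-a)\le C\delta\mu_0$, a contradiction.
\end{proof}

\begin{cor}\label{ball}
There are $c_0,N>0$, depending only on $n$ and $s$, with the following property. Let $u$ solve \eqref{PDE} in $B_1$ with $f=f(u)$, where $f(0)\ge0$ and $f$ has Lipschitz constant at most $L\ge1$ on $[0,\max u]$. Let the operator be $\F_s$ with $\theta=1$ and $\Theta\le1+c_0L^{-N}$, or $\mathrm D_s$ with $\theta\ge1-c_0L^{-N}$. Then $u$ is radial and strictly decreasing.
\end{cor}
\begin{proof}
We may assume $\frac12I\le A\le2I$ for all admissible $A$. Comparison with a multiple of $(1-|x|^2)_+^s$ gives $f(0)-LM\le C(n,s)M$. So $(f_1)$--$(f_3)$ hold with $2L+C(n,s)$ in place of $L$. Apply Theorem \ref{pos} in every direction.
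\end{proof}

\begin{rem}
Theorem \ref{pos} also covers $u^p(1+|\nabla u|^2)^{\sigma/2}$ and $e^{\kappa u}(1+|\nabla u|^2)^{\sigma/2}$, with $p\ge1$, $\kappa\in\R$ and $\sigma\le0$, when $s>\frac12$. Here $L$ depends on $M$.
\end{rem}

\section{Symmetry breaking in the ball}

Write $B=B_1$ and $\R^n=V\oplus V'$, where $V=\R^{2k}$, $k=\lfloor n/2\rfloor$, and $\dim V'\le1$.

\begin{thm}\label{neg}
Let $n\ge2$, $0<s<1$ and $0<\theta<\Theta$. There are a positive bounded Lipschitz function $f$ and a function $u\in C^2(B)\cap C(\R^n)$ such that
\[
-\F_su=f(u,|\nabla_Vu|,|\nabla_{V'}u|)\ \text{ in }B,\qquad u>0\ \text{ in }B,\qquad u=0\ \text{ in }\R^n\setminus B,
\]
and $u$ is not even in $x_1$. If $n$ is even, the right side has the form $f(u,|\nabla u|)$.
\end{thm}

This nonlinearity satisfies all the hypotheses of \cite[Theorem 3.1]{DQ}. For $s>\frac12$ it also satisfies $(f_1)$--$(f_3)$ for some $L$.

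We shall deform the level sets of a radial function $U$ by a harmonic of degree four, with amplitude $\phi(|x|)$. Where $\phi'\ne0$, the values of $u$ and of its gradient separate the orbits of a symmetry group, so the equation can be used to define $f$. We really have to solve an equation only near $\partial B$ and near the maximum of $\phi$. The anisotropy makes the latter possible.

In this section constants may depend on all objects already fixed. We write $r=|x|$ and $\hat x=x/|x|$, and $m$ is a fixed, sufficiently large integer.

\subsection{Preliminaries}
We use four facts.

\smallskip
(P1) We have $\LL_Au(x)=\int_{\Sp}\Phi_u(x,\omega)k_A(\omega)\,d\omega$, where
\[
\Phi_u(x,\omega)=\frac12\int_0^\infty\big(u(x+t\omega)+u(x-t\omega)-2u(x)\big)\,t^{-1-2s}dt .
\]
On $(-a,a)$, the one-dimensional fractional Laplacians of $(a^2-t^2)_+^s$ and $t(a^2-t^2)_+^s$ are a positive constant and a constant multiple of $t$, both independent of $a$ \cite{Dy}. So we can fix a positive multiple $\psi$ of $(1-|x|^2)_+^s$ with $\Phi_\psi\equiv-1$ in $B$. Taylor expansion along chords gives $|\Phi_{\psi\zeta}|\le C\|\zeta\|_{C^2(\overline B)}$ in $B$. If $\Phi_u(x,\cdot)<0$, then $\F_su(x)=\LL_{\Theta I}u(x)$, because $k_A\le k_{\Theta I}$.

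\smallskip
(P2) The operator $(-\Delta)^s$ is an isomorphism from $\psi C^\infty(\overline B)$ onto $C^\infty(\overline B)$ \cite{Gr}. Its inverse $G$ has a kernel with $0\le G(x,y)\le Cd(x)^s|x-y|^{s-n}$, where $d=1-|x|$; this follows from the explicit formula \cite{Bu}. For a radial cutoff $\chi\in C_c^\infty(B)$ put
\[
T_\chi z=z-G\big[(1-\chi)(-\Delta)^sz\big].
\]
Then $(-\Delta)^sT_\chi z=0$ in $B\setminus\operatorname{supp}\chi$. If $z$ is supported in a fixed compact subset of the interior of $\{\chi=1\}$, then
\begin{equation}\label{T}
\|(T_\chi z-z)/\psi\|_{C^j(\overline B)}\le C_j\|z\|_{L^1}\qquad\text{for all }j .
\end{equation}

(P3) Let $O'\Subset O$ be smooth bounded open sets, and let $\mathcal Q$ be an elliptic pseudodifferential operator of order $2s$ near $\overline O$. Consider $z\mapsto\mathcal Qz|_{O'}$ as a map from $\{z\in H^{m+2s}:\operatorname{supp}z\subset\overline O\}$ to $H^m(O')$. By the existence of a parametrix, its range is closed and of finite codimension. The annihilator of the range consists of the smooth $h$ supported in $\overline{O'}$ with $\mathcal Q^*h=0$ in $O$.

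\smallskip
(P4) If $k\ge2$, regard $x_V$ as a $2\times k$ matrix $X$, and put $q=\det XX^T$ and $\Gamma=O(2)\times O(k)\times O(V')$. If $k=1$, put $q=x_1^2x_2^2$ and $\Gamma=D_4\times O(V')$, where $D_4$ is the symmetry group of the square. Choose $c$ so that $Y=q-c|x_V|^4$ is harmonic. Then $Y$ is $\Gamma$-invariant but not $O(V)$-invariant. Put
\[
\mathcal I(x)=(|x|^2,|x_{V'}|^2,Y(x)),
\]
omitting the middle entry if $n$ is even.

By the singular value decomposition, a $\Gamma$-invariant function is determined by its restriction to $X=\operatorname{diag}(a,b)$; for $k=1$ take $(a,b)=(x_1,x_2)$. This restriction is even in $a$, $b$ and $x_{V'}$, and symmetric in $a,b$. Apply Whitney's theorem on even functions \cite{Wh} first in $a,b,x_{V'}$ and then in $a^2-b^2$. We find that an invariant $h\in C^{m_0}$ can be written as $h=\hat h\circ\mathcal I$ with $\|\hat h\|_{C^1}\le C\|h\|_{C^{m_0}}$ on bounded sets, where $m_0$ is a fixed integer. Radial cutoffs localize this to annuli.

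\smallskip
Next we identify the optimal matrices. Put $t_*=\Theta-\theta$, and for unit vectors $\nu$ put
\[
A_{t,\nu}=\Theta I-t\,\nu\otimes\nu,\qquad A_\nu=A_{t_*,\nu},\qquad g_t(x)=\min_{\nu}\LL_{A_{t,\nu}}u(x).
\]

\begin{lem}\label{mini}
There are $1<P_1<P_2$ and $0<\epsilon_0<\frac18$ with the following property. Suppose that for some unit vector $e$ and some $P\in[\frac12,P_2]$,
\[
\big|\Phi_u(x,\omega)+1-P|\omega\cdot e|^{2s}\big|\le\epsilon_0\qquad\text{for all }\omega .
\]
Then:
\begin{itemize}
\item[(i)] $\F_su(x)=\min_{0\le t\le t_*}g_t(x)\le-\epsilon_0$.
\item[(ii)] For each $t\in[0,t_*]$, the function $\nu\mapsto t^{-1}(\LL_{A_{t,\nu}}-\LL_{\Theta I})u(x)$, extended smoothly to $t=0$, has a single pair of minimizers $\pm\nu$. They are nondegenerate and close to $\pm e$.
\item[(iii)] If $P\ge P_1$, then $\F_su(x)=g_{t_*}(x)$.
\end{itemize}
\end{lem}
\begin{proof}
For $h$ homogeneous of degree $2s$ we have $\int_{\Sp}hk_A=\det A\int_{\Sp}h(A\omega)\,d\omega$. So $A\mapsto\LL_Au(x)$ is $O(\epsilon_0)$-close in $C^3$ to
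\[
\mathcal M_P(A)=\det A\,\big(P\kappa|Ae|^{2s}-\mathcal J(A)\big),\qquad\kappa=\int_{\Sp}|\omega_1|^{2s},\quad\mathcal J(A)=\int_{\Sp}|A\omega|^{2s}.
\]
The function $\mathcal J$ depends only on the eigenvalues $a_1,\dots,a_n$ and is strictly increasing in each. The ratio $\mathcal J(A)/(\kappa|Ae|^{2s})$ attains its maximum $P_*>1$ only at $A_e$. Hence $\min\mathcal M_P<0$ for $P<P_*$.

Let $\frac12\le P\le P_*$ and let $A$ minimize $\mathcal M_P$. Then $e$ is an eigenvector for the least eigenvalue $a_1$. For $j\ge2$,
\[
a_j\partial_{a_j}\mathcal M_P=\mathcal M_P-\det A\;a_j\partial_{a_j}\mathcal J<0 .
\]
So $a_j=\Theta$, and the matrix gradient of $\mathcal M_P$ at $A$ is negative definite on $e^\perp$. By compactness, for small $\epsilon_0$ the gradient of $A\mapsto\LL_Au(x)$ at any of its minimizers has at least $n-1$ negative eigenvalues. Such a minimizer also minimizes the linearized functional on $\{\theta I\le A\le\Theta I\}$. It therefore equals $\Theta I$ on the negative eigenspace, and so has the form $A_{t,\nu}$. This proves (i) for any $P_2<P_*$.

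For $\mathcal M_P$, the function in (ii) is, up to a term independent of $\nu$,
\[
P\kappa\det A_{t,\nu}\;t^{-1}\big[\big(\Theta^2-t(2\Theta-t)(\nu\cdot e)^2\big)^s-\Theta^{2s}\big].
\]
Its only minimizers are $\pm e$, and they are nondegenerate uniformly in $t$. This proves (ii).

Finally, $A_e$ is the only minimizer of $\mathcal M_{P_*}$, and $\partial_{a_1}\mathcal M_{P_*}>0$ there. So (iii) holds if $P_1<P_2<P_*$ are close to $P_*$.
\end{proof}

\subsection{The radial profile}
Put $k_*=k_{A_{e_1}}$. Let $Z$ be the Gegenbauer polynomial of degree four for $\Sp$, normalized by $Z(1)=1$. Define
\[
\mathcal K(r,\varrho)=\varrho^{n-1}\int_{\Sp}\big(Z(\omega_1)-\omega_1\big)k_*(\varrho\omega-re_1)\,d\omega .
\]
This function is homogeneous of degree $-1-2s$. Since $Z(\omega_1)-\omega_1=O(|\omega-e_1|^2)$, we have $|\mathcal K(1,\varrho)|\le C|\varrho-1|^{-s}$ for bounded $\varrho$.

The key observation is that there is $K\ge2$ with
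\begin{equation}\label{key}
\mathcal K(r,\varrho)\ge c\varrho^{-1-2s}\qquad\text{for }\varrho\ge Kr .
\end{equation}
Indeed, $k_*$ is even, so $\varrho^{1+2s}\mathcal K\to\int_{\Sp}Z(\omega_1)k_*(\omega)\,d\omega$ as $r/\varrho\to0$. Because $\theta<\Theta$, the function
\[
k_*(\omega)=\big(\Theta^{-2}+(\theta^{-2}-\Theta^{-2})\omega_1^2\big)^{-\gamma}
\]
is strictly convex in $\omega_1^2$. The polynomial $Z$ is quadratic in $\omega_1^2$, has a positive leading coefficient and two zeros in $(0,1)$, and is orthogonal to $1$ and $\omega_1^2$. Subtract from $k_*$ the affine function of $\omega_1^2$ that agrees with it at these zeros. The remainder has the sign of $Z$. So the limit is positive.

\begin{lem}\label{prof}
There are a radial $U\in\psi C^\infty(\overline B)$, a radius $r_0\in(0,\frac14)$ and a continuous function $P(r)\le P_2$ with $P(r_0)=P_2$, such that:
\begin{itemize}
\item[(a)] $v:=-U'$ is $r(1-r^2)^{s-1}$ times a smooth positive function of $r^2\in[0,1]$;
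\item[(b)] $\big|\Phi_U(x,\omega)+1-P(r)|\omega\cdot\hat x|^{2s}\big|\le\epsilon_0/2$, and $P<\frac12$ near $r=0$ and for $r\ge\frac12$;
\item[(c)] $(-\Delta)^sU$ is constant for $\frac12<r<1$;
\item[(d)] $\int_0^1v(\varrho)\mathcal K(r_0,\varrho)\,d\varrho>0$.
\end{itemize}
\end{lem}
\begin{proof}
We flatten the top of $\psi$ and insert a thin layer. The small parameters $\beta_0,\rho,\sigma$ will be chosen in this order. Put $r_0=\rho/(2K)$.

Let $\beta$ be smooth, with values in $[\beta_0,1]$, equal to $\beta_0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define a radial function $z_1$, supported in $\overline{B_\rho}$, by $z_1'=(1-\beta(r/\rho))|\psi'|$. Then $|\Phi_{z_1}|\le C\rho^{2-2s}$ and $\|z_1\|_{L^1}\le C\rho^{n+2}$.

Let $H$ be a smooth, nonconstant, nonincreasing function on $\R$, constant near $-\infty$ and zero near $+\infty$. Put
\[
P_H(t)=\frac12\int_0^\infty\big(H(t+\xi)+H(t-\xi)-2H(t)\big)\xi^{-1-2s}d\xi.
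\]
This tends to $0$ at $\pm\infty$ and is positive for large $t$. Translating $H$ and multiplying it by a constant, we arrange $\max P_H=P_H(0)=P_2$. Put
\[
z_2=\sigma^{2s}H\big((r-r_0)/\sigma\big),\qquad P(r)=P_H\big((r-r_0)/\sigma\big).
\]
As $\sigma\to0$, $\Phi_{z_2}-P(r)|\omega\cdot\hat x|^{2s}\to0$ uniformly. Indeed, if $|r-r_0|\le R\sigma$, the blow-up of $z_2$ at scale $\sigma$ converges boundedly and in $C^2_{loc}$ to a planar function with profile $H$. Elsewhere both terms are $O(R^{-2s})$.

Take a radial $\chi_0\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$, and put $U=\psi+T_{\chi_0}(z_1+z_2)$. Then (c) holds, and (b) follows from (P1) and \eqref{T}. By \eqref{T} again,
\[
v=\big(\beta(r/\rho)+O(\rho^{n+2}+\sigma^{2s})\big)|\psi'|+|z_2'|,
\]
and the error term can be made smaller than $\beta_0/2$. This gives (a).

In (d), by \eqref{key} the range $\varrho\ge\rho/2$ contributes at least $c\rho^{1-2s}$. The range $\varrho\le\rho/2$ contributes at least $-C\beta_0\rho^{1-2s}-C_\rho\sigma^s$, the last term coming from $z_2$. Here $c$ and $C$ do not depend on $\beta_0,\rho,\sigma$. This proves (d).
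\end{proof}

\subsection{The linearized equation}
Let $O$ be a thin annulus around $\{r=r_0\}$ on whose closure $P>P_1$. By Lemma \ref{mini} and rotational symmetry, $\F_sU=\LL_{A_{\hat x}}U$ near $\overline O$. Since $U'<0$, we can write $\F_sU=-f_0(U)$ there, with $f_0$ smooth. Put
\[
\mathcal Qw(x)=\LL_{A_{\hat x}}w(x)+f_0'(U(x))w(x).
\]
This is an elliptic pseudodifferential operator of order $2s$ near $\overline O$, and it commutes with rotations.

Differentiating $\LL_{A_{e_1}}U(re_1)=-f_0(U(r))$ in $r$ gives $f_0'(U)v=\LL_{A_{e_1}}(\partial_1U)(re_1)$. Together with the Funk--Hecke formula, this yields $\mathcal Q(v\phi Y(\hat x))=E\phi(r)\,Y(\hat x)$ for $\phi=\phi(r)$, where
\begin{equation}\label{E}
E\phi(r)=P.V.\int_Bv(|y|)\big[\phi(|y|)Z(\hat y_1)-\phi(r)\hat y_1\big]k_*(y-re_1)\,dy .
\end{equation}
Thus Lemma \ref{prof}(d) says that $E1(r_0)>0$.

\begin{lem}\label{lin}
There are a sphere $\{r=r_1\}\subset O$, a number $\eta\in(0,\frac18)$ and a radial cutoff $\chi\in C_c^\infty(B_{1-\eta})$, equal to $1$ on $B_{1-2\eta}$, with the following property. For all small $\tau>0$ there is $w=v\phi Y(\hat x)\in H^{m+2s}_{loc}(B)$, with $w/\psi$ smooth up to $\partial B$ outside $O$, such that:
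\begin{itemize}
\item[(a)] $(-\Delta)^sw=0$ for $1-\eta<r<1$;
\item[(b)] $\mathcal Qw=0$ in $O_\tau:=\{|\log(r/r_1)|<\tau\}$;
\item[(c)] $\phi'(r)/r^2\ne0$ at $r=0$ and for all $r<1$ with $|\log(r/r_1)|\ge\tau/2$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Step 1. A unimodal amplitude.} Let $\phi_a\in C_c^\infty(0,1)$ equal $1$ on an interval around $r_0$ and be monotone on each side of it. If this interval nearly fills $(0,1)$, then $E\phi_a(r_0)>0$ by dominated convergence. Choose $\kappa$ so that the only critical point of $\phi_b=r^3(1-r^2)e^{-\kappa r^2}$ in $(0,1)$ is $r_0$. Let $\phi_0$ be $\phi_a$ plus a small positive multiple of $\phi_b$. Then
\[
w_0:=v\phi_0Y(\hat x)\in\psi C^\infty(\overline B),\qquad E\phi_0(r_0)>0,\qquad(r_0-r)\phi_0'\ge cr^2(r-r_0)^2 .
\]

\emph{Step 2. Correction near $\partial B$.} Take $\chi$ as in the statement, with $|\nabla\chi|\le C/\eta$, and put $w_1=T_\chi w_0=v\phi_1Y(\hat x)$. Then $w_0-w_1=Gh$, where $h$ is supported in $\{d\le2\eta\}$ and $|h|+d|\nabla h|\le C$. The bound for $G$ gives $|Gh|\le C\eta^sd^s$. Interior Schauder estimates on the balls $B_{d(x)/2}(x)$ then give $|\nabla Gh|\le C\eta^sd^{s-1}$. Also $Gh\to0$ in $C^\infty_{loc}(B)$ as $\eta\to0$.

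By Lemma \ref{prof}(a), it follows that $\phi_1'/r^2\to\phi_0'/r^2$ uniformly on $[0,1)$, and smoothly near $r_0$. So we can fix $\eta$ such that, for some $r_1$ close to $r_0$,
\begin{equation}\label{uni}
E\phi_1(r_1)>0,\qquad(r_1-r)\phi_1'\ge cr^2(r-r_1)^2\quad\text{on }(0,1).
\end{equation}

\emph{Step 3. Correction near $r_1$.} Put $t=\tau^{-1}\log(r/r_1)$. For $\zeta\in H^{m+2s}(\R)$ supported in $[-3,3]$, let
\[
w=w_1+T_\chi\big(\tau^{2s}\zeta(t)\,vY(\hat x)\big).
\]
Then (a) holds. By dilation invariance, $\LL_{A_{\hat x}}(r^{i\xi}Y(\hat x))=\mathfrak m(\xi)r^{i\xi-2s}Y(\hat x)$ with $\mathfrak m$ continuous. Rescaling the integral by $|\xi|$ shows that
\[
|\xi|^{-2s}\mathfrak m(\xi)\to\int_{\R^n}(\cos y_1-1)k_*(y)\,dy<0\qquad\text{as }|\xi|\to\infty.
\]
Write $\mathcal Qw=E_\tau(t)Y(\hat x)$. By Plancherel's theorem and \eqref{T}, as $\tau\to0$ the affine map $\zeta\mapsto E_\tau\in H^m(-1,1)$ converges in norm to
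\[
\zeta\mapsto E\phi_1(r_1)-c_1(-\partial_t^2)^s\zeta,\qquad c_1>0.
\]

Since $E\phi_1(r_1)>0$, (P1) shows that the limit map vanishes at
\[
\zeta_0(t)=\int\vartheta(a)(a^2-t^2)_+^s\,da
\]
for a suitable nonnegative $\vartheta\in C_c^\infty(2,3)$. This function is smooth and satisfies $t\zeta_0'\le0$, with strict inequality for $0<|t|\le2$.

By (P3), $(-\partial_t^2)^s$ maps the functions supported in $[-2,2]$ onto $H^m(-1,1)$, because an element $h$ of the annihilator has $\int h(-\partial_t^2)^sh=0$. So for small $\tau$ there is $\zeta$ with $E_\tau=0$ such that $\zeta-\zeta_0$ is supported in $[-2,2]$ and tends to $0$ in $H^{m+2s}$. This gives (b). Moreover $t\zeta'\le0$ for $|t|\ge\frac12$.

Finally, by \eqref{T},
\[
\phi'=\phi_1'+\tau^{2s-1}r^{-1}\zeta'(t)+O(\tau^{1+2s}r^2).
\]
For $|t|\ge\frac12$ the first two terms do not have opposite signs, and $|\phi_1'|\ge c\tau r^2$ by \eqref{uni}. This proves (c).
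\end{proof}

\subsection{The nonradial solution}
\begin{proof}[Proof of Theorem \ref{neg}]
\emph{Step 1. Solving the equation near $r_1$.} By \eqref{T}, $\mathcal QT_\chi$ differs from $\mathcal Q$ by a smoothing operator. Apply (P3) to it, with $O'=O_\tau$. The annihilators are finite dimensional and decrease as $\tau$ decreases. Their intersection is trivial, since a smooth function supported on a sphere vanishes. So we can fix $\tau$ such that Lemma \ref{lin} applies and $\mathcal QT_\chi$ is onto $H^m(O_\tau)$. By averaging, it remains onto when both spaces are restricted to $\Gamma$-invariant functions.

For $\Gamma$-invariant $z\in H^{m+2s}$ supported in $\overline O$, put
\[
u=U+\varepsilon w+T_\chi z,\qquad\mathcal N(\varepsilon,z)=\big(\F_su+f_0(u)\big)\big|_{O_\tau}.
\]
For small $(\varepsilon,z)$, (P1) gives $|\Phi_u-\Phi_U|\le\epsilon_0/2$ in $B$. So on $O_\tau$ we have $\F_su=\min_\nu\LL_{A_\nu}u$, with a single nondegenerate pair of minimizers.

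The symbol of $\LL_{A_\nu}$ is a constant times $|A_\nu\xi|^{2s}$. Hence $x\mapsto(\nu\mapsto\LL_{A_\nu}u(x))$ belongs to $H^m(O_\tau;H^j(\Sp))$ for every $j$, and it is a bounded affine function of $(\varepsilon,z)$. For large $j$, the minimum is a $C^{m+3}$ functional on the even functions in $H^j(\Sp)$ near those with such a pair of minimizers. Its derivative is evaluation at the minimizer. Therefore $\mathcal N$ is a $C^2$ map into $H^m(O_\tau)$, and at $(0,0)$
\[
\mathcal N=0,\qquad\partial_\varepsilon\mathcal N=\mathcal Qw=0,\qquad\partial_z\mathcal N=\mathcal QT_\chi .
\]
The implicit function theorem gives $z=z_\varepsilon=O(\varepsilon^2)$ with $\mathcal N(\varepsilon,z_\varepsilon)=0$.

For small $\varepsilon>0$, the resulting $u$ is $\Gamma$-invariant and positive in $B$. Where $P\le\frac34$ we have $\Phi_u\le-\frac18$, so that $\F_su=\LL_{\Theta I}u$. Where $P\ge\frac12$, Lemma \ref{mini} applies. Hence $-\F_su$ lies between two positive constants in $B$. Moreover, by Lemma \ref{prof}(c), Lemma \ref{lin}(a) and (P2),
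\begin{equation}\label{solved}
-\F_su=f_0(u)\ \text{ in }O_\tau,\qquad\F_su\text{ is constant for }1-\eta<r<1 .
\end{equation}

\emph{Step 2. The remaining zones.} Let $J$ be one of the intervals $[0,r_1e^{-\tau/2}]$ and $[r_1e^{\tau/2},1-\eta/2]$. Locally in $r$, $\F_su$ equals $\LL_{\Theta I}u$ or $\min_tg_t$. These functions $\LL_{\Theta I}u$ and $g_t$ are $\Gamma$-invariant. By Lemma \ref{mini}(ii) they are bounded in $C^{m_0}$, uniformly in $t$. So (P4) gives
\begin{equation}\label{lipI}
|\F_su(x)-\F_su(y)|\le C|\mathcal I(x)-\mathcal I(y)|\qquad\text{for }|x|,|y|\in J .
\end{equation}

By Lemma \ref{prof}(a), $v^2=S(U)$ for a function $S$ that is smooth on $(0,\infty)$. We have $S'(U)=-2v'$, and hence
\[
|\nabla u|^2-S(u)=-2\varepsilon v^2\phi'\,Y(\hat x)+O(\varepsilon^2)\qquad\text{in }C^{m_0}_{loc}(B).
\]
Regard the triple
\[
\big(u,\ |\nabla_{V'}u|^2,\ \varepsilon^{-1}(|\nabla u|^2-S(u))\big)
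\]
as a function of $\mathcal I=(r^2,\xi,Y)$, where $\xi=|x_{V'}|^2$. By (P4), as $\varepsilon\to0$ it converges in $C^1$, on a compact box containing $\mathcal I(\{r\in J\})$, to
\[
(r^2,\xi,Y)\mapsto\Big(U(r),\ \frac{v^2}{r^2}\,\xi,\ -2\,\frac{v^2}{r^2}\,\frac{\phi'}{r^2}\,Y\Big).
\]
For $r\in J$ this triangular map is bi-Lipschitz, by Lemma \ref{prof}(a) and Lemma \ref{lin}(c). So the same is true of the triple when $\varepsilon$ is small. Fix such an $\varepsilon$ and put $\Pi=(u,|\nabla_Vu|,|\nabla_{V'}u|)$. Then $|\mathcal I(x)-\mathcal I(y)|\le C|\Pi(x)-\Pi(y)|$ for $|x|,|y|\in J$.

\emph{Step 3. Definition of $f$.} By \eqref{solved}, \eqref{lipI} and Step 2, the inequality
\begin{equation}\label{lipP}
|\F_su(x)-\F_su(y)|\le C|\Pi(x)-\Pi(y)|
\end{equation}
holds whenever $x$ and $y$ lie in the same one of four overlapping radial zones that cover $B$. The function $U$ is strictly decreasing and $u$ is uniformly close to it. So any two points that share no zone satisfy $|u(x)-u(y)|\ge c$. As $\F_su$ is bounded, \eqref{lipP} holds for all $x,y\in B$.

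Thus $-\F_su=f\circ\Pi$ for a Lipschitz function $f$ on $\Pi(B)$. Extend $f$ to a Lipschitz function on the whole space, and truncate it so that it stays between two positive constants.

Finally, $u=U+\varepsilon w+O(\varepsilon^2)$ is not $O(V)$-invariant. Hence it is not invariant under some reflection whose normal lies in $V$. The equation is $O(V)$-invariant, so after a rotation we may take this normal to be $e_1$.
\end{proof}

\begin{rem}
The assumption $\theta<\Theta$ produces the decisive sign in \eqref{key}. For $\theta=\Theta$ the limit $\int_{\Sp}Z(\omega_1)k_*$ vanishes, in agreement with the symmetry theorem for the fractional Laplacian.
\end{rem}

\begin{thebibliography}{99}
\bibitem{An} T. W. Anderson, {\it The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc., \textbf{6} (1955), 170--176.

\bibitem{BN} H. Berestycki and L. Nirenberg, {\it On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. (N.S.), \textbf{22} (1991), 1--37.

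\bibitem{Bu} C. Bucur, {\it Some observations on the Green function for the ball in the fractional Laplace framework}, Commun. Pure Appl. Anal., \textbf{15} (2016), 657--699.

\bibitem{CC} L. A. Caffarelli and F. Charro, {\it On a fractional Monge--Amp\`ere operator}, Ann. PDE, \textbf{1} (2015), Art. 4.

\bibitem{CS} L. A. Caffarelli and L. Silvestre, {\it Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math., \textbf{62} (2009), 597--638.

\bibitem{CLG} W. Chen, C. Li and G. Li, {\it Maximum principles for a fully nonlinear fractional order equation and symmetry of solutions}, arXiv:1604.04806.

\bibitem{CLL} W. Chen, C. Li and Y. Li, {\it A direct method of moving planes for the fractional Laplacian}, Adv. Math., \textbf{308} (2017), 404--437.

\bibitem{CCPP} G. Ciraolo, M. Cozzi, M. Perugini and L. Pollastro, {\it A quantitative version of the Gidas--Ni--Nirenberg theorem}, J. Funct. Anal., \textbf{287} (2024).

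\bibitem{DQ} W. Dai and G. Qin, {\it Maximum principles and the method of moving planes for the uniformly elliptic nonlocal Bellman operator and applications}, arXiv:2004.02879.

\bibitem{DS} F. Da Lio and B. Sirakov, {\it Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations}, J. Eur. Math. Soc., \textbf{9} (2007), 317--330.

\bibitem{Dy} B. Dyda, {\it Fractional calculus for power functions and eigenvalues of the fractional Laplacian}, Fract. Calc. Appl. Anal., \textbf{15} (2012), 536--555.

\bibitem{FW} P. Felmer and Y. Wang, {\it Radial symmetry of positive solutions to equations involving the fractional Laplacian}, Commun. Contemp. Math., \textbf{16} (2014), 1350023.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, {\it Symmetry and related properties via the maximum principle}, Comm. Math. Phys., \textbf{68} (1979), 209--243.

\bibitem{Gr} G. Grubb, {\it Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math., \textbf{268} (2015), 478--528.

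\bibitem{JW} S. Jarohs and T. Weth, {\it Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl., \textbf{195} (2016), 273--291.

\bibitem{LX} H. Luo and M. Xu, {\it Maximum principles for nonlinear integro-differential equations and symmetry of solutions}, arXiv:2312.00469.

\bibitem{RS} X. Ros-Oton and J. Serra, {\it Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J., \textbf{165} (2016), 2079--2154.

\bibitem{SX} Q. Shen and J. Xie, {\it A quantitative Gidas--Ni--Nirenberg theorem for the fractional Laplacian}, arXiv:2609.14618.

\bibitem{Wh} H. Whitney, {\it Differentiable even functions}, Duke Math. J., \textbf{10} (1943), 159--160.
\end{thebibliography}
\end{document}
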